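\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\EMSO}{\mathrm{EMSO}}
\newcommand{\Msg}{\mathit{Msg}}
\newcommand{\Acc}{\mathit{Acc}}
\newcommand{\old}{\mathsf{old}}
\newcommand{\new}{\mathsf{new}}
\newcommand{\entry}{\mathsf{entry}}
\newcommand{\exit}{\mathsf{exit}}
\newcommand{\Before}{\mathsf{Before}}
\newcommand{\Miss}{\mathsf{Miss}}

\title{Small Communicating Finite-State Machines\\ for Two-Variable Logic}
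\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bollig, Fortin, and Gastin translated existential MSO logic with two first-order variables and the order relation into communicating finite-state machines whose size is doubly exponential in the number $n$ of processes. We show that $2^{\Oh(n\log n)}$ states suffice for every fixed sentence, even with counting quantifiers, and that $2^{\Omega(n)}$ states can be necessary. For sentences of size $k\ge C\log\log n$, the optimal number of states is $2^{n\cdot 2^{\Theta(k)}}$. With three variables, a doubly exponential dependence on $n$ is unavoidable.
\end{abstract}

\section{Introduction}

A translation from logic to automata turns a specification into an implementation. The model for such results is the theorem of B\"uchi, Elgot, and Trakhtenbrot on finite automata and monadic second-order (MSO) logic \cite{Buchi,Elgot,Trakhtenbrot}. For concurrent systems, the cost of a translation has two parameters: the size of the specification and the number of processes. This paper is about the second one.

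For shared-memory systems, this parameter has received much attention. Zielonka's construction of asynchronous automata \cite{Zielonka} is doubly exponential in the number of processes. Genest and Muscholl made it singly exponential \cite{GM}. Genest, Gimbert, Muscholl, and Walukiewicz then made it, in addition, polynomial in the given sequential automaton \cite{GGMW}. Baudru and Morin gave a nondeterministic construction that is polynomial in the automaton but doubly exponential in the alphabet \cite{BM}.

\emph{Communicating finite-state machines} (CFMs) \cite{BZ} exchange messages through unbounded FIFO channels, and their executions are message sequence charts (MSCs). Under channel bounds, CFMs capture MSO logic \cite{HMNST,GKM}. Without such bounds, Bollig and Leucker showed that they capture existential MSO logic ($\EMSO$) without the causal order $\le$ \cite{BL}. Bollig, Fortin, and Gastin added $\le$ for the two-variable fragment $\EMSO^2$ \cite{BFG}. For a sentence $\varphi$ and $n$ processes, their CFM has
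\[
2^{2^{\Oh(|\varphi|+n\log n)}}
\]
states per process. They also proved that two exponentials in $|\varphi|$ are needed. The same authors later solved the gossip problem for unbounded channels \cite{gossip} and removed the restriction to two variables \cite{wise}. The latter result settles the question of expressive power, by a translation that is necessarily non-elementary. To our knowledge, the displayed bound has remained the best one for $\EMSO^2$. Its second exponential in $n$ comes from treating separately each sequence of processes along which information may travel.

We remove this exponential and show that the result is close to the best possible:
\begin{itemize}
\item Every $\EMSO^2$ sentence, even with counting quantifiers in binary, has an equivalent CFM with $2^{n\log n\cdot 2^{\Oh(|\varphi|)}}$ states and messages.
\item A fixed first-order sentence with two variables requires $2^{\Omega(n)}$ states, and sentences of size $\Oh(k)$ require $2^{\Omega(n2^k/\log n)}$ states.
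\item A fixed first-order sentence with three variables requires $2^{2^{\Omega(n)}}$ states. So no general translation for a logic with more variables, such as that of \cite{wise}, can achieve our bound.
\end{itemize}

The main tool is a distribution theorem. At a cost of $\Oh(n\log n)$ bits, a CFM can guess a linearization of its input, check that it is one, and simulate a centralized machine along it. Given a linearization, parallel events can be detected with $\Oh(\log n)$ bits per process and kind of event, without enumerating paths.

Several ingredients are borrowed. From \cite{BFG} we take the reduction to types, the treatment of past and future events by truncated counters, and the idea of certifying by a guessed coloring that two things are different. Passing a state around a depth-first tree is a standard technique \cite{Tarjan,TV}, and so is the sparsity argument for FIFO edges \cite{HR}. Canonical linearizations have been used for channel-bounded MSCs \cite{wise}. The point of our distribution theorem is its size bound.

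\paragraph{Outline.} Section~\ref{sec:prel} fixes the definitions. Section~\ref{sec:main} states the results and reduces the upper bound to two constructions, which are given in Sections~\ref{sec:parallel} and~\ref{sec:lin}. Section~\ref{sec:concl} lists what remains open. The lower bounds are proved in Appendix~\ref{sec:lb}.

\section{Preliminaries}\label{sec:prel}

Throughout, $P$ is a set of $n\ge2$ processes and $\Sigma$ is a finite alphabet. Logarithms are in base~$2$, and the constants hidden in $\Oh$, $\Omega$, $\Theta$ are absolute. Our MSCs and CFMs are those of \cite{BFG}.

\subsection{Communicating Finite-State Machines}

\begin{definition}
An \emph{MSC} is a tuple $M=(E,\to,\lhd,\lambda)$, where $E$ is a nonempty finite set of \emph{events} and $\lambda\colon E\to P\times\Sigma$. Let $E_p$ be the set of events on process $p$. We require the following.
\begin{itemize}
\item The relation $\to$ is the union of the successor relations of total orders on the sets $E_p$.
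\item The relation $\lhd$ links \emph{sends} to \emph{receives} on other processes. No event is in two such pairs.
\item (FIFO) If $e\lhd f$ and $e'\lhd f'$ with $e,e'\in E_p$ and $f,f'\in E_q$, then $e\to^*e'$ iff $f\to^*f'$.
\item The relation ${\to}\cup{\lhd}$ is acyclic.
\end{itemize}
\end{definition}

The pairs in ${\to}\cup{\lhd}$ are the \emph{edges} of $M$, and ${\le}=({\to}\cup{\lhd})^*$. Two events are \emph{parallel}, written $e\parallel f$, if they are incomparable for $\le$. We write $e^-$ and $e^+$ for the predecessor and successor of $e$ on its process, and $\bar e$ for its partner in $\lhd$. Each of these three \emph{neighbors} may be missing. The \emph{kind} of an event is ``internal'', ``send to $q$'', or ``receive from $q$''. A \emph{linearization} of $M$ is a total order $\sqsubseteq$ on $E$ that contains $\le$.

\begin{definition}
A \emph{CFM} $\A$ consists of a finite set $\Msg$ of messages, a finite transition system $(S_p,\iota_p,\Delta_p)$ for each $p\in P$, and a set $\Acc\subseteq\prod_p S_p$. A transition has a source state, a target state, a letter from $\Sigma$, and a kind. Unless it is internal, it also has a message from $\Msg$.
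\end{definition}

A \emph{run} on $M$ assigns to each $e\in E_p$ a transition from $\Delta_p$ with the letter and kind of $e$. The transitions on $p$ must form a path from $\iota_p$, and the transitions at $e$ and $f$ must have the same message whenever $e\lhd f$. The run is \emph{accepting} if the tuple of states in which these paths end is in $\Acc$. The set of MSCs with an accepting run is $L(\A)$. By the \emph{number of states} of $\A$ we mean $\max_p|S_p|$.

\subsection{MSO and Two-Variable Logic}

The atomic formulas are $p(x)$ for $p\in P$, $a(x)$ for $a\in\Sigma$, $X(x)$ for a set variable $X$, and $x=y$, $x\to y$, $x\lhd y$, $x\le y$. An $\EMSO$ sentence has the form $\exists X_1\ldots\exists X_m.\psi$ with $\psi$ first-order. We write $\FO^j$ and $\EMSO^j$ when only $j$ first-order variables are available, which may be reused. A list in brackets restricts the binary predicates other than equality.

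The logic $\EMSO^2_\#$ extends $\EMSO^2$ by the quantifiers $\exists^{\ge s}$ (``there are at least $s$ events''), where $s\geq1$. We identify $\exists$ with $\exists^{\ge1}$. The size $|\varphi|$ is the number of symbols of $\varphi$. A variable, letter, or process counts as one symbol, and thresholds are written in binary. The set of MSCs that satisfy $\varphi$ is $L(\varphi)$.

The following two results are the points of comparison. Our constructions do not use them.

\begin{theorem}[\cite{BFG}]
CFMs and $\EMSO^2$ define the same languages. Every $\varphi\in\EMSO^2$ has an equivalent CFM with $2^{2^{\Oh(|\varphi|+n\log n)}}$ states.
\end{theorem}

\begin{theorem}[\cite{wise}]
CFMs and $\EMSO$ define the same languages.
\end{theorem}

\section{From Two-Variable Logic to Small CFMs}\label{sec:main}

\begin{theorem}\label{thm:main}
From a sentence $\varphi\in\EMSO^2_\#$, one can construct a CFM $\A_\varphi$ with $L(\A_\varphi)=L(\varphi)$ that has at most
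\[
2^{\,n\log n\cdot 2^{\Oh(|\varphi|)}}
\]
states and messages.
\end{theorem}

The lower bounds need neither counting quantifiers nor names of processes. They hold for the number of states, however many messages the CFM has.

\begin{theorem}\label{thm:lower}
Let $\Sigma=\{a,b,0,1\}$. There are sentences $\varphi_0\in\FO^2[\le]$ and $\varphi_k\in\EMSO^2[\to,\le]$ of size $\Oh(k)$, for $k\ge1$, such that the following hold for all $n\ge9$.
\begin{enumerate}
\item Every CFM for $L(\varphi_0)$ has $2^{\Omega(n)}$ states.
\item For $k\geq1$, every CFM for $L(\varphi_k)$ has $2^{\Omega(n2^k/\log n)}$ states.
\end{enumerate}
\end{theorem}

Let $S(k,n)$ be the least number of states that suffices for all $\EMSO^2$ sentences of size at most $k$ over $n$ processes.

\begin{corollary}
There is a constant $C$ such that $S(k,n)=2^{2^{\Theta(k+\log n)}}$ for all $k,n\ge C$. If moreover $k\ge C\log\log n$, then $S(k,n)=2^{n\cdot2^{\Theta(k)}}$.
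\end{corollary}

\begin{proof}
By the two theorems, $\log\log S(k,n)$ is at most $\log n+\log\log n+\Oh(k)$. It is at least $\log n-\Oh(1)$, and at least $\log n-\log\log n+\Omega(k)$.
\end{proof}

Neither the bound on the number of variables nor the FIFO condition can be dropped from Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:limits}
(i) There is a sentence in $\FO^3[\lhd,\le]$, independent of $P$, such that every equivalent CFM has $2^{2^{\Omega(n)}}$ states.
(ii) If the FIFO condition is removed from the definition of MSCs, then no CFM is equivalent to $\varphi_0$, even for $n=2$.
\end{proposition}

Theorem~\ref{thm:lower} and Proposition~\ref{prop:limits} are proved in Appendix~\ref{sec:lb}. We now prove Theorem~\ref{thm:main}.

\paragraph{Verifiers.}
We describe CFMs by what they guess and check. Let $\Gamma$ be a finite set and let $\theta\colon E\to\Gamma$ be an \emph{annotation}. The \emph{view} of $e$ consists of $\lambda(e)$, the kind of $e$, and the values $\theta(e),\theta(e^-),\theta(e^+),\theta(\bar e)$. The \emph{border} lists, for each process, the annotations of its first and last events. A missing event is represented by $\bot$.

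A \emph{verifier} is given by $\Gamma$, a set of admissible views, and a set of admissible borders. It accepts $M$ if some annotation makes the border and all views admissible. Its \emph{width} is $\lceil\log|\Gamma|\rceil$. Elements of $\Gamma$ will be tuples, whose components we call \emph{fields}.

\begin{lemma}\label{lem:cfm}
A verifier of width $b\geq 1$ has an equivalent CFM with $2^{\Oh(b)}$ states and messages.
\end{lemma}

\begin{proof}
The initial state is $(\bot,\bot,\bot)$. After an event $e$, the state is $(\theta(e_0),\theta(e),\theta(e^+))$, where $e_0$ is the first event of the process. The message for $e\lhd f$ is $(\theta(e),\theta(f))$. A transition guesses an admissible view that agrees with its source state, its target state, and its message. No transition leaves a non-initial state whose third component is $\bot$. A tuple of states is accepting if all third components are $\bot$ and the other components form an admissible border. Accepting runs then correspond to admissible annotations.
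\end{proof}

A \emph{sequential verifier} is a verifier with two distinguished fields $\old$ and $\new$, ranging over a set $Q$ of \emph{control values}, and with sets $Q_{\mathrm{in}},Q_{\mathrm{fin}}\subseteq Q$. Its input is an MSC together with a linearization $e_1\sqsubset\dots\sqsubset e_N$. It accepts if some annotation makes the border and all views admissible and satisfies
\[
\old(e_1)\in Q_{\mathrm{in}},\qquad \new(e_i)=\old(e_{i+1})\quad(1\le i<N),\qquad \new(e_N)\in Q_{\mathrm{fin}}.
\]
Components of the control value are called \emph{registers}. A sequential verifier \emph{computes} a field from some input fields if, for every $(M,\sqsubseteq)$ and all values of the input fields, there is an accepting annotation, and every accepting annotation gives that field its specified value. Such verifiers can be run together, and their widths add up. All these definitions are symmetric under reversing $\to$, $\lhd$, and $\sqsubseteq$, so every construction has a \emph{mirror} of the same width.

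We need two constructions. The first is proved in Section~\ref{sec:parallel}. For $B\subseteq E$, let $\Miss(B)$ be the set of events $e$ such that the $\sqsubseteq$-greatest $g\in B$ with $g\sqsubseteq e$ exists and satisfies $g\not\le e$.

\begin{lemma}\label{lem:miss}
A sequential verifier of width $\Oh(\log n)$ computes $\Miss(B)$ from $B$, where both sets are given by one-bit fields.
\end{lemma}

The second is the distribution theorem, proved in Section~\ref{sec:lin}.

\begin{theorem}\label{thm:distr}
From a sequential verifier $\V$ of width $b$, one can construct a verifier $\W$ of width $\Oh(b+n\log n)$ such that, for every MSC $M$:
\begin{enumerate}
\item if $\W$ accepts $M$, then $\V$ accepts $(M,\sqsubseteq)$ for some linearization $\sqsubseteq$;
\item if $\V$ accepts $(M,\sqsubseteq)$ for every linearization $\sqsubseteq$, then $\W$ accepts $M$.
\end{enumerate}
\end{theorem}

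\paragraph{Types.}
Fix $\varphi=\exists X_1\ldots\exists X_m.\psi$, and let $t=2^{|\varphi|}$, which bounds all thresholds in $\varphi$. Let $U$ be the set of those subformulas of $\psi$ that are unary atoms or start with a quantifier. Each of them denotes a set of events: we read $\exists^{\ge s}y.\eta$ as a property of $x$ and $\exists^{\ge s}x.\eta$ as a property of $y$, even if that variable is not free in it. A \emph{type} is a subset of $U$. There are at most $2^{|\varphi|}$ types.

As in \cite{BFG}, let ${\ll}={<}\setminus({\to}\cup{\lhd})$. Every pair of events lies in exactly one of the eight relations
\[
{=},\quad{\to},\quad{\to^{-1}},\quad{\lhd},\quad{\lhd^{-1}},\quad{\ll},\quad{\ll^{-1}},\quad{\parallel},
\]
and this relation determines the truth value of all binary atoms on the pair. For a map $\tau\colon E\to2^U$, one of these relations $\bowtie$, and a type $\sigma$, let
\[
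N_{\bowtie,\sigma}(e)=\min\bigl(t,\ |\{f\in E\mid e\bowtie f,\ \tau(f)=\sigma\}|\bigr).
\]

\begin{lemma}\label{lem:count}
A sequential verifier of width $n\log n\cdot2^{\Oh(|\varphi|)}$ computes all $N_{\bowtie,\sigma}$ from $\tau$.
\end{lemma}

\begin{proof}
For the first five relations, $N_{\bowtie,\sigma}(e)$ is determined by the view of $e$. For the others, it is enough to compute, for each $p$, the contribution of the set $D_{p,\sigma}=\{f\in E_p\mid\tau(f)=\sigma\}$, truncated at $t$.

For $\ll^{-1}$, use a field $c(e)=\min(t+1,|\{f\in D_{p,\sigma}\mid f<e\}|)$. The events of $D_{p,\sigma}$ below a given event form an initial segment of $D_{p,\sigma}$, and a union of initial segments is the largest of them. Hence, with $\max\emptyset=0$, the field is determined by the local rule
\[
c(e)=\min\bigl(t+1,\ \max\{c(g)+[g\in D_{p,\sigma}]\mid (g,e)\text{ is an edge}\}\bigr),
\]
where $[\cdot]$ is $1$ if the condition holds and $0$ otherwise. At most one edge into $e$ starts on $p$. Subtract $1$ from $c(e)$ if there is such an edge starting in $D_{p,\sigma}$, and truncate at $t$. This is the required contribution. The relation $\ll$ is handled by the mirror construction.

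For $\parallel$, number the events of $D_{p,\sigma}$ as $d_1<d_2<\cdots$. A counter modulo $t$ along $p$ computes the sets $B_i=\{d_j\mid j\equiv i\pmod t\}$ for $0\le i<t$. Fix $e$, and let $d_1,\ldots,d_j$ be the events of $D_{p,\sigma}$ that are $\sqsubseteq e$. Those that are $\le e$ form an initial segment $d_1,\ldots,d_h$. The other $j-h$ are parallel to $e$, since $\sqsubseteq$ contains $\le$. The last $\min(t,j)$ events of the list $d_1,\ldots,d_j$ are exactly the last representatives of the sets $B_i$ that meet the list. Therefore
\[
\min(t,j-h)=|\{i\mid e\in\Miss(B_i)\}|.
\]
So $t$ copies of Lemma~\ref{lem:miss} count, up to $t$, the events of $D_{p,\sigma}$ that are parallel to $e$ and precede it in $\sqsubseteq$. Their mirrors count those that follow it.

Each pair $(p,\sigma)$ costs $\Oh(t\log n)$ bits, and there are at most $n2^{|\varphi|}$ pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
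A sequential verifier guesses sets $X_1,\ldots,X_m$ and a map $\tau\colon E\to2^U$. It checks that $\tau$ is correct on unary atoms, and it computes the numbers $N_{\bowtie,\sigma}(e)$ by Lemma~\ref{lem:count}.

Let $\zeta=\exists^{\ge s}y.\eta$ be in $U$. The formula $\eta$ is a Boolean combination of binary atoms and members of $U$. Let $\eta[\sigma,\bowtie,\sigma']$ be its value when $x$ has type $\sigma$, $y$ has type $\sigma'$, and $x\bowtie y$. At each event $e$, the verifier checks that
\[
\zeta\in\tau(e)\quad\Longleftrightarrow\quad
\sum_{(\bowtie,\sigma')\,:\ \eta[\tau(e),\bowtie,\sigma']\text{ is true}}N_{\bowtie,\sigma'}(e)\ \ge\ s .
\]
Quantifiers over $x$ are treated symmetrically. Since $s\le t$, the truncation does not affect this test. By induction on subformulas, the checks succeed iff each $\tau(e)$ is the set of members of $U$ that hold at $e$. Finally, $\psi$ is a Boolean combination of members of $U$ without free first-order variables. The verifier checks at each event that $\tau(e)$ makes $\psi$ true.

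For every linearization $\sqsubseteq$, this verifier accepts $(M,\sqsubseteq)$ iff $M\models\varphi$. Its width is $n\log n\cdot2^{\Oh(|\varphi|)}$. Theorem~\ref{thm:distr} and Lemma~\ref{lem:cfm} now give $\A_\varphi$.
\end{proof}

\section{Parallel Events Along a Linearization}\label{sec:parallel}

We prove Lemma~\ref{lem:miss}. Fix $(M,\sqsubseteq)$ and $B=\{b_1\sqsubset\dots\sqsubset b_\ell\}$. Let $w(e)$ be the number of elements of $B$ that are $\sqsubseteq e$. The events with a given value of $w$ form an interval of $\sqsubseteq$, which we call a \emph{window}. Let
\[
Z=\{e\in E\mid w(e)\ge1\text{ and }b_{w(e)}\le e\}.
\]
Then $e\in\Miss(B)$ iff $w(e)\ge1$ and $e\notin Z$. A one-bit register tells whether $w(e)\ge1$, so it suffices to compute $Z$. A path from $b_{w(f)}$ to $f$ cannot leave the window of $f$. Hence
\begin{equation}\label{eq:Z}
f\in Z\quad\Longleftrightarrow\quad f\in B,\ \text{ or there is an edge $(e,f)$ with $e\in Z$ and $w(e)=w(f)$.}
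\end{equation}

The verifier guesses a set $Y$ and checks the two inclusions between $Y$ and $Z$ separately. For one it must certify that an edge leaves its window, and for the other that an edge stays inside.

\subsection{Checking That $Z\subseteq Y$}

\begin{lemma}\label{lem:color}
The windows can be colored with $4n^2$ colors so that distinct windows joined by an edge of $M$ have distinct colors.
\end{lemma}

\begin{proof}
Divide the edges of $M$ into $n^2$ classes, one for each process and one for each channel. Within a class, the sources are ordered in the same way as the targets; for channels, this is the FIFO condition. So the pairs $(w(e),w(f))$ arising from one class form a chain for the componentwise order.

Take any $v$ windows and renumber them $1,\ldots,v$ in order. Along a chain of distinct pairs of these numbers, the sum of the two components strictly increases. Such a chain thus has fewer than $2v$ elements. In the graph of windows, every subgraph with $v$ vertices therefore has fewer than $2n^2v$ edges, and so has a vertex of degree less than $4n^2$. Remove this vertex, color the rest by induction, and give it a color not used by its neighbors.
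\end{proof}

The verifier has a register with values in $\{1,\ldots,4n^2\}$ that may change only at events of $B$. Let $c(e)$ be its new value at $e$. The verifier requires that $B\subseteq Y$, and that $f\in Y$ whenever $(e,f)$ is an edge with $e\in Y$ and $c(e)=c(f)$.

Since $c$ is constant on windows, these requirements imply $Z\subseteq Y$, by \eqref{eq:Z} and induction along $\sqsubseteq$. Conversely, if $Y=Z$, the coloring from Lemma~\ref{lem:color} meets them.

\subsection{Checking That $Y\subseteq Z$}

Every $f\in Y\setminus B$ must \emph{select} one edge $(e,f)$ with $e\in Y$. A register with values in $\{0,\ldots,2n\}$ starts at $0$. At each event, it is increased by the number of selected edges leaving the event and decreased by the number entering it. Its old value at an event $g$ is thus the number of selected edges $(e,f)$ with $e\sqsubset g\sqsubseteq f$. The verifier requires this value to be $0$ for every $g\in B$.

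If the requirements are met, every selected edge stays inside a window. Then $Y\subseteq Z$, by \eqref{eq:Z} and induction along $\sqsubseteq$.

Conversely, let $Y=Z$. Each $f\in Z\setminus B$ selects an edge as in \eqref{eq:Z}, taking the process edge whenever it qualifies. The register is then $0$ before every event of $B$, and we only have to show that it does not overflow.

Fix $g$ and consider the selected edges $(e,f)$ with $e\sqsubset g\sqsubseteq f$. They all lie in the window of $g$. At most $n$ of them are process edges. If $(e,f)$ is a selected message edge, then $f$ is the first event of $Z$ on its process within that window. Indeed, if there were an earlier one, then $f^-$ would be in $Z$ and in the same window, and $f$ would have selected $(f^-,f)$. So there are at most $n$ message edges as well.

The two checks can therefore be met together iff $Y=Z$. They use $\Oh(\log n)$ bits, which proves Lemma~\ref{lem:miss}.\qed

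\section{Guessing a Linearization}\label{sec:lin}

We prove Theorem~\ref{thm:distr}. The verifier $\W$ guesses a spanning forest of $M$ and passes the control value of $\V$ along its post-order. The difficulty is to check, with few bits, that this order is a linearization.

\subsection{Construction of $\W$}

\paragraph{The forest.}
Each event $e$ chooses a \emph{parent}, which is $e^+$ or, if $e$ is a send, $\bar e$. The last event of a process may instead choose to be a \emph{root}. As $M$ is acyclic, this defines a forest. An event $e$ has at most two children, and we place $e^-$ before $\bar e$. The roots are ordered by a fixed order on $P$.

Let $\sqsubseteq$ be the post-order of this ordered forest. The subtree $T(e)$ of $e$ is an interval of $\sqsubseteq$ that ends in $e$. Let $\Before(e)$ be the set of events that precede this interval.

We first show that $\W$ can maintain a control value along $\sqsubseteq$. Next to $\old$ and $\new$, it has a third field $\entry$ of the same range. At a leaf $e$, it checks $\entry(e)=\old(e)$. At an event $e$ with children $c_1,\ldots,c_j$, where $j\in\{1,2\}$, it checks
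\[
\entry(e)=\entry(c_1),\qquad \new(c_1)=\entry(c_2)\ \text{ if }j=2,\qquad \new(c_j)=\old(e).
\]
For consecutive roots $r,r'$, it checks $\new(r)=\entry(r')$ in the border. By induction on subtrees, $\entry(e)$ is the $\old$ value of the first event of $T(e)$. The other equations then say exactly that $\new(f)=\old(f')$ for all $\sqsubseteq$-consecutive events $f,f'$. So $\entry(e)$ is the control value after $\Before(e)$. The initial and final control values are the $\entry$ value of the first root and the $\new$ value of the last root, and both are visible in the border.

In this way, $\W$ imposes all conditions of $\V$ along $\sqsubseteq$. It also maintains $n$ further registers, described next.

\paragraph{Tags.}
Cut each process after every event $e$ whose parent is not $e^+$. The pieces are called \emph{blocks}. The last event of a block is its \emph{top}, and all events of the block are in the subtree of the top. For an event $e$ on $p$, let $\exit(e)=p$ if the top of its block is a root. Otherwise, let $\exit(e)$ be the process of the parent of that top, which differs from $p$. The field $\exit$ is enforced by local checks.

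Each event also guesses a color $\chi(e)\in\{1,\ldots,n\}$. Its \emph{tag} is $(\exit(e),\chi(e))$. A missing event has tag $(\bot,0)$, and thus color $0$.

For each process $p$, a register $R_p$ holds a tag. Initially, it holds the tag of the first event of $p$; this is checked in the border. At each $e\in E_p$, it is set to the tag of $e^+$. It is unchanged at the events of other processes. Hence:
\begin{itemize}
\item[$(*)$] Let $X$ be an initial segment of $\sqsubseteq$. Suppose that $X\cap E_p$ is an initial segment of process $p$, on which $\sqsubseteq$ agrees with $\le$. Then, after $X$, the register $R_p$ holds the tag of the first event of $p$ outside $X$, or $(\bot,0)$ if there is none.
\end{itemize}

\paragraph{The checks.}
Finally, each event guesses a vector $\kappa(e)\in\{0,\ldots,n\}^P$. The verifier checks the following conditions, all of which depend only on views.
\begin{itemize}
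\item[(C1)] For every top $g$ on a process $p$, the first component of $R_p$ in $\entry(g)$ is $\exit(g)$.
\item[(C2)] For all $e$ and $q$, we have $\chi(e)\ne\kappa(e)_q$. If $e^+$ exists and $e$ is not a send to $q$, then $\kappa(e)_q=\kappa(e^+)_q$.
\item[(C3)] If $g\lhd h$ with $g\in E_p$ and $h\in E_q$, then the color held by $R_p$ in $\old(h)$ is $\kappa(g)_q$.
\end{itemize}
The width of $\W$ is $\Oh(b+n\log n)$.

\subsection{Soundness}

Fix an annotation accepted by $\W$. For the first part of Theorem~\ref{thm:distr}, we must show that $\sqsubseteq$ contains all edges of $M$.

\begin{lemma}\label{lem:process}
On each process, $\sqsubseteq$ agrees with $\le$.
\end{lemma}

\begin{proof}
We prove the following claim for every top $g$: all events on the process of $g$ that precede its block belong to $\Before(g)$. If the claim holds for the top of the block of an event $f$, then all earlier events on the process of $f$ are $\sqsubset f$. Indeed, each of them is a descendant of $f$ or precedes the block. So the claim implies the lemma.

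We use induction on the pre-order of the forest. Let $g$ be a top on $p$, and assume the claim for all tops before $g$ in pre-order. These include the tops of all blocks that meet $\Before(g)$. By the previous paragraph, $(*)$ applies to $X=\Before(g)$. Let $e$ be the first event of $p$ outside $\Before(g)$. Then (C1) gives $\exit(e)=\exit(g)$.

Suppose that the claim fails for $g$. Then $e$ lies in an earlier block, with top $g_0<g$. As $g_0$ is not the last event of $p$, it is not a root. So $\exit(g_0)=\exit(g)$ is some process $q\ne p$. The parents $h_0$ of $g_0$ and $h$ of $g$ are thus receives on $q$, and $h_0<h$ by the FIFO condition.

Let $u$ be the top of the block of $h$. It is a proper ancestor of $g$, so the claim holds for $u$. If $h_0$ precedes the block of $h$, then $h_0\in\Before(u)\subseteq\Before(g)$. Otherwise, $h_0$ is in that block. Then $h^-$ is the first child of $h$, the event $g$ is the second, and $h_0\in T(h^-)\subseteq\Before(g)$. In both cases $h_0\in\Before(g)$. Since $e$ is a descendant of $h_0$, we get $e\in\Before(g)$, a contradiction.
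\end{proof}

\begin{lemma}
If $g\lhd h$, then $g\sqsubset h$.
\end{lemma}

\begin{proof}
Suppose that this fails on the channel from $p$ to $q$, and let $g\lhd h$ be the first message on that channel with $h\sqsubset g$. Let $y$ be the first event of $p$ with $h\sqsubset y$. Then $y\le g$. By Lemma~\ref{lem:process}, $(*)$, and (C3), we have $\kappa(g)_q=\chi(y)$.

Every earlier message $g_0\lhd h_0$ on the channel satisfies $g_0\sqsubset h_0\sqsubset h$, and hence $g_0<y$. So no event $e$ of $p$ with $y\le e<g$ is a send to $q$. Now (C2) gives $\kappa(g)_q=\kappa(y)_q\ne\chi(y)$, a contradiction.
\end{proof}

\subsection{Completeness}

Suppose that $\V$ accepts $(M,\sqsubseteq)$ for every linearization $\sqsubseteq$. Perform a depth-first search of $M$ against the direction of the edges. Go through the processes in their fixed order, and start a new tree at the last event of each, unless it has already been discovered. From an event $e$, try $e^-$ first and then, if $e$ is a receive, $\bar e$.

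The search yields a forest of the required form. Its post-order $\sqsubseteq$ is the order in which the events are finished. When the search examines a predecessor of $e$, that predecessor cannot be on the stack, because all events on the stack are $\ge e$. So all predecessors of $e$ are finished before $e$, and $\sqsubseteq$ is a linearization. We take an accepting annotation of $\V$ for it. It remains to satisfy (C1)--(C3). Note that $(*)$ now applies to every initial segment of $\sqsubseteq$.

For (C1), let $g$ be a top on $p$ and let $f$ be the first event of its block. The search descends from $g$ to $f$ without finishing any event, so $\Before(f)=\Before(g)$. If $f^-$ exists, it is not a child of $f$. It was therefore discovered before $f$, and as it is not on the stack, it is in $\Before(f)$. So are all earlier events of $p$. Hence $f$ is the first event of $p$ outside $\Before(g)$. Since $\exit(f)=\exit(g)$, condition (C1) follows from $(*)$, whatever the colors are.

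We choose $\chi$ and $\kappa$ on each process $p$ from the last event to the first. For a message $g\lhd h$ with $g\in E_p$, let $y(g)$ be the first event of $p$ with $h\sqsubset y(g)$. It may be missing. If it exists, then $g<y(g)$. Now consider $e\in E_p$ and $q\in P$. If $p$ has a send $g\ge e$ to $q$, take the first one and set $\kappa(e)_q=\chi(y(g))$. This color has already been chosen, or is $0$ if $y(g)$ is missing. If there is no such send, set $\kappa(e)_q=0$. As $\kappa(e)_p=0$, at most $n-1$ of the colors $1,\ldots,n$ occur in $\kappa(e)$. Let $\chi(e)$ be one that does not occur.

Then (C2) holds by construction, and (C3) holds by $(*)$. This proves Theorem~\ref{thm:distr} and completes the proof of Theorem~\ref{thm:main}.\qed

\begin{remark}
Consider a centralized automaton with state set $Q$ that reads a linearization and uses one FIFO queue over $\Msg$ for each channel. It is a sequential verifier of width $\Oh(1+\log(|Q||\Msg|))$. If acceptance does not depend on the linearization, then Theorem~\ref{thm:distr} yields an equivalent CFM with $(|Q||\Msg|)^{\Oh(1)}\cdot2^{\Oh(n\log n)}$ states. This is a nondeterministic counterpart, for unbounded channels, of the bound in \cite{GGMW}.
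\end{remark}

\section{Conclusion}\label{sec:concl}

Two-variable specifications can be implemented by CFMs that are singly exponential in the number of processes, while three-variable specifications in general cannot. The optimal size is $2^{n\cdot2^{\Theta(k)}}$ for all formula sizes $k\ge C\log\log n$.

For smaller formulas a gap remains. In particular, for a fixed sentence we have not decided whether $2^{\Oh(n\log n)}$ can be improved to $2^{\Oh(n)}$. Also, our depth-first search starts from the last events of the processes, so the proof covers finite MSCs only. We do not know whether the same bound holds for infinite ones.

\appendix

\section{Lower Bounds}\label{sec:lb}

The proofs are cut-and-paste arguments, as are the lower bounds in \cite{BFG}. In all MSCs below, sends and receives carry the letter $0$.

\subsection{Proof of Theorem~\ref{thm:lower}}

For $k\ge0$, let $\varphi_k$ be the sentence
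\begin{multline*}
\exists X_1\ldots\exists X_k.\ \bigwedge_{i=1}^k\forall x.\bigl(X_i(x)\Leftrightarrow\exists y.(x\to y\wedge X_{i-1}(y))\bigr)\\
\wedge\ \forall x.\Bigl(a(x)\Rightarrow\exists y.\bigl(b(y)\wedge x\parallel y\wedge\bigwedge_{i=1}^k(X_i(x)\Leftrightarrow X_i(y))\bigr)\Bigr),
\end{multline*}
where $X_0(y)$ stands for $1(y)$. The first line forces $X_i(x)$ to hold iff the $i$-th successor of $x$ on its process has letter $1$. We use MSCs in which each $a$-event and each $b$-event is followed by a word of $\{0,1\}^k$, its \emph{code}. Then $\varphi_k$ says that every $a$-event is parallel to a $b$-event with the same code. In particular, $\varphi_0$ is $\forall x.(a(x)\Rightarrow\exists y.(b(y)\wedge x\parallel y))$.

\begin{lemma}\label{lem:fool}
Let $m,d\ge1$ satisfy $m\le2^d$ and $2m+2d+1\le n$. Every CFM for $L(\varphi_k)$ has at least $N^{1/(4d+2)}$ states, where
\[
N=\binom{2^d}{m}\bigl(2^{2^k}-1\bigr)^m .
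\]
\end{lemma}

\begin{proof}
We use processes $p_1,\ldots,p_m$ and $q_1,\ldots,q_m$, \emph{relays} $r_{i,\beta}$ for $1\le i\le d$ and $\beta\in\{0,1\}$, and a process $z$. Let $\mathcal F$ consist of the sets $F\subseteq\{0,1\}^d\times\{0,1\}^k$ with exactly $m$ distinct first components. Then $|\mathcal F|=N$.

Let $F,G\in\mathcal F$ have first components $u_1,\ldots,u_m$ and $v_1,\ldots,v_m$, respectively, listed lexicographically. The \emph{round} for $(F,G)$ consists of five consecutive phases. The steps of a phase are taken in a fixed order, and each message is received immediately after it is sent.
\begin{enumerate}
\item Each $p_j$ executes internal events spelling $aw$, for every $(u_j,w)\in F$. It then sends a message to $r_{i,u_j(i)}$, for every $i$.
\item Each $q_j$ receives a message from $r_{i,1-v_j(i)}$, for every $i$. It then executes internal events spelling $bw$, for every $(v_j,w)\in G$.
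\item Each $p_j$ sends a message to $z$.
\item Each $q_j$ sends a message to $z$. Then $z$ sends a message to each $q_j$.
\item Process $z$ sends a message to each $p_j$.
\end{enumerate}
For $\vec F,\vec G\in\mathcal F^\ell$, let $M(\vec F,\vec G)$ be the concatenation of the rounds for $(F_1,G_1),\ldots,(F_\ell,G_\ell)$.

By phases 3--5, an $a$-event and a $b$-event in different rounds are comparable. Within a round, an $a$-event on $p_j$ and a $b$-event on $q_{j'}$ are comparable iff some relay receives from $p_j$ and sends to $q_{j'}$ in that round. This happens iff $u_j\ne v_{j'}$. Consequently,
\[
M(\vec F,\vec G)\models\varphi_k\quad\Longleftrightarrow\quad F_h\subseteq G_h\text{ for all }h\le\ell .
\]

Call phases 1, 3, 5 \emph{left} and phases 2, 4 \emph{right}. The left phases depend only on $\vec F$, and the right phases only on $\vec G$. No message joins two phases. Only the relays and $z$ have events on both sides.

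Take a CFM for $L(\varphi_k)$ with $K$ states, and fix an accepting run on each $M(\vec F,\vec F)$. Its \emph{signature} records the states of the relays after phases 1 and 2 of each round, the states of $z$ after phases 3 and 4 of each round, and all final states. There are at most $K^{(4d+2)\ell+n}$ signatures.

Suppose that $\vec F$ and $\vec G$ have the same signature. The left transitions of one run and the right transitions of the other then form an accepting run. So both $M(\vec F,\vec G)$ and $M(\vec G,\vec F)$ are accepted, and $\vec F=\vec G$. Hence $K^{(4d+2)\ell+n}\ge N^\ell$. Letting $\ell$ tend to infinity proves the lemma.
\end{proof}

Now let $m=\lfloor(n-1)/4\rfloor\ge2$. For $k=0$, take $d=m$. Then $N\ge(2^m/m)^m$, so the logarithm of the number of states is at least
\[
\frac{m(m-\log m)}{4m+2}=\Omega(n).
\]
For $k\ge1$, take $d=\lceil\log m\rceil$. Then $N\ge2^{m2^{k-1}}$, so that logarithm is at least
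\[
\frac{m2^{k-1}}{4d+2}=\Omega(n2^k/\log n).
\]
This proves Theorem~\ref{thm:lower}.\qed

\subsection{Proof of Proposition~\ref{prop:limits}}

\paragraph{(i) Three variables.}
Fix a process $p$. Let $\mathcal H$ be the set of subsets of $P\setminus\{p\}$ of size $\lfloor(n-1)/2\rfloor$, so that $|\mathcal H|\ge2^{n-1}/n$. For a nonempty $F\subseteq\mathcal H$, define an MSC $M_a(F)$ as follows. For each $H\in F$ in turn, $p$ executes an internal $a$-event and then sends one message to each process in $H$. Define $M_b(F)$ in the same way with $b$. Let
\[
\mathit{in}(x,z)=\exists y.\Bigl(y\lhd z\wedge x\le y\wedge\neg\exists z.\bigl((a(z)\vee b(z))\wedge x<z\wedge z\le y\bigr)\Bigr).
\]
In the concatenation $M_a(F)M_b(G)$, and for an $a$- or $b$-event $x$, this formula says that $z$ receives one of the messages in the group that follows $x$. Two receives are comparable iff they lie on the same process, because only $p$ sends. Let $\mathit{in}(y,x)$ be obtained by permuting the three variables. The $\FO^3$ sentence
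\[
\forall x.\Bigl(a(x)\Rightarrow\exists y.\Bigl(b(y)\wedge\forall z.\bigl(\mathit{in}(x,z)\Rightarrow\exists x.(\mathit{in}(y,x)\wedge\neg(x\parallel z))\bigr)\Bigr)\Bigr)
\]
then holds in $M_a(F)M_b(G)$ iff every member of $F$ is contained in a member of $G$. As all these sets have the same size, this means $F\subseteq G$.

Take an equivalent CFM with $K$ states. Fix an accepting run on each $M_a(F)M_b(F)$, and record the $n$ states reached after $M_a(F)$. If $F$ and $G$ give the same record, then $M_a(F)M_b(G)$ and $M_a(G)M_b(F)$ are accepted, so $F=G$. Thus $K^n\ge2^{|\mathcal H|}-1$, and $K=2^{2^{\Omega(n)}}$.

\paragraph{(ii) Channels that are not FIFO.}
Suppose that a CFM over $\{p,q\}$ is equivalent to $\varphi_0$ when messages may overtake each other. Let process $p$ consist of segments $A_1,\ldots,A_\ell$ and process $q$ of segments $B_1,\ldots,B_\ell$, as follows.
\begin{itemize}
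\item Segment $A_i$ receives a message from $B_{i-1}$ if $i>1$, executes an $a$-event $a_i$, and then sends one message to each $B_j$ with $j>i$.
\item Segment $B_j$ receives its messages, executes a $b$-event $b_j$, and then sends a message to $A_{j+1}$ if $j<\ell$.
\end{itemize}
The sequence $A_1B_1A_2B_2\cdots A_\ell B_\ell$ is a linearization, and no message goes from $A_i$ to $B_i$. So $a_i\parallel b_i$ for all $i$, and there is an accepting run.

Color each pair $i<j$ with the element of $\Msg$ that this run sends from $A_i$ to $B_j$. If $\ell$ is large enough, Ramsey's theorem gives $h<i<j$ such that $(h,i)$ and $(i,j)$ have the same color. Exchange the receives of these two messages. They now go from $A_h$ to $B_j$ and from $A_i$ to $B_i$. The sequence above is still a linearization, and the same assignment of transitions is still an accepting run. But now $b_{i'}<a_i$ for all $i'<i$, and $a_i<b_{i'}$ for all $i'\ge i$. So $\varphi_0$ fails, a contradiction.\qed

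\end{document}
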